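\documentclass[10pt,aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\Th}{T_{\rm h}}
\newcommand{\etaC}{\eta_{\rm C}}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}
\newcommand{\z}{\mathbf{z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title{Bounds on the Power of Cyclic Heat Engines in Reservoirs with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a trade-off between power and efficiency for classical cyclic heat
engines whose reservoirs have memory. The engine may be anharmonic, strongly
coupled and driven at any speed, and the temperatures may vary periodically
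with any amplitude. Describing each reservoir by an incoming and an outgoing
wave, we obtain an exact identity that links the heat flux to the entropy
production. It implies that power vanishes at least linearly at Carnot
efficiency, with a constant that does not depend on the engine and follows from
the friction spectrum by a Hilbert transform. The result holds for spectra that
fall off as an even power of frequency. They include all rational spectra as
well as reservoirs with power-law memory, and in many of these cases the best
earlier bound is infinite. For Ohmic friction in linear response, we recover
the constraint of Brandner, Saito and Seifert with its original constant. We
then show that the new bound is optimal for all friction spectra given by an
inverse polynomial. In particular, the maximum power between two Drude
reservoirs is fixed by their temperatures and memory times, irrespective of
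mass and friction strength.
\end{abstract}

\maketitle

\section{Introduction}

Heat engines can now be built from a single colloidal particle
\cite{Blickle2012}, and their environments can be engineered to change their
performance \cite{Krishnamurthy2023}. The second law limits the efficiency
$\eta$ of such a device to the Carnot value $\etaC$, but it does not exclude
reaching this value at finite power $P$ \cite{Benenti2011}. Brandner, Saito and
Seifert ruled out this possibility for Fokker-Planck dynamics with a periodic
temperature in linear response, by proving that $P$ is at most a constant times
$\eta(\etaC-\eta)$ \cite{BSS2015}. Shiraishi, Saito and Tasaki extended this law
to Markov processes far from equilibrium \cite{SST2016}, see also
\cite{Dechant2018}.

Less is known for Hamiltonian reservoirs, which generically have memory. For
locally interacting baths, there is a bound of a different form
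\cite{Shiraishi2017}. For generalized Langevin equations, Markovian embeddings
provide a consistent thermodynamics \cite{Dechant2026}. On this basis, Funo, Van
Vu and Saito recently obtained the result that is closest to ours
\cite{Funo2026}. They recover the law $P\le{\rm const}\cdot\eta(\etaC-\eta)$ for
reservoirs of fixed temperature and friction kernel $K$, with a constant
proportional to the mean square velocity of the particle and to
\begin{equation}\label{SK}
\mathcal S_K\equiv\sup_\omega\,|\hat K(\omega)|^2/\re\hat K(\omega).
\end{equation}
This constant has two limitations. First, $\mathcal S_K$ is infinite if
$\re\hat K$ diverges at low frequency, as it does for power-law memory, or if it
decays faster than $\omega^{-2}$, as it does for a bath consisting of a damped
oscillator. Second, the velocity depends on the engine, so that a sequence of
ever more strongly driven engines could still approach $\etaC$ at finite power.

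In this paper, we derive a bound whose constant depends only on the reservoirs.
It is finite for all rational kernels and for a large class of nonrational ones,
including examples of both types just mentioned. It also allows for periodic
temperatures, whose inclusion in a Hamiltonian description was posed as a
problem in \cite{BSS2015}. For an infinite family of kernels, we construct
engines that approach the bound at every efficiency.

Our derivation combines three known tools. These are the representation of a
linear bath by incoming and outgoing white noise \cite{Jaksic1998,Lindquist2015},
the identification of entropy production with a relative entropy
\cite{Esposito2010}, and F\"ollmer's representation of a relative entropy by a
drift \cite{Follmer1985,Leonard2012}. Treating both directions of time on equal
footing is an idea that we borrow from the martingale decomposition of Lyons and
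Zheng \cite{Lyons1988}.

Section II sets up the model and its thermodynamics. Section III contains the
general bound, and section IV solves the optimization problem for a class of
reservoirs. Section V lists what remains open. The proofs are given in four
appendices. We set $k_B=1$ and $\hat f(\omega)\equiv\int dt\,f(t)e^{i\omega t}$.

\section{Framework}

\subsection{Engine and Reservoirs}

We consider an engine with a $\T$-periodic Hamiltonian $H(\z,\x,t)$. The
canonical variables $\z$ describe its internal degrees of freedom. Each
component $x_\alpha$ of $\x$ is the position of a contact particle that is
immersed in its own reservoir. Dropping the index $\alpha$, we have
\begin{equation}\label{GLE}
m\ddot x(t)+\int_{-\infty}^t\! ds\,K(t-s)\dot x(s)+\kappa_0x(t)=\zeta(t)+F(t),
\qquad F\equiv-\partial_xH,
\end{equation}
with thermal noise $\zeta$ \cite{Zwanzig1973} and a reference stiffness
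$\kappa_0>0$. If $\z$ is absent, $H$ is simply the driving potential of a
Brownian heat engine.

The engine runs during the interval $I\equiv[0,t_f]$. Initially, $\z$ has finite
entropy and is independent of the reservoirs. We assume that $H$ is piecewise
continuous in time and has bounded second derivatives in $(\z,\x)$. Their size
does not enter any result. Steady operation means that the second moments of
$\z$ and $\x$ stay bounded and that the time averages
$\overline X\equiv\lim_{t_f\to\infty}t_f^{-1}\int_Idt\,X(t)$ used below exist.

A reservoir and its contact are characterized by the spectrum
\begin{equation}
S(\omega)\equiv2\re\big[\hat K(\omega)-i\omega m+i\kappa_0/\omega\big]^{-1}.
\end{equation}
We exclude undamped modes. Then $TS$ is the velocity spectrum of the free
contact at temperature $T$, and both $S$ and $S/\omega^2$ are integrable. Our
central assumption is that, for some integer $n\ge1$ and some $C>0$,
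\begin{equation}\label{Tail}
u(\omega)\equiv\ln\big[\omega^{2n}S(\omega)/C\big]
\quad\text{is square integrable.}
\end{equation}
Since $S\approx2\re\hat K/(m\omega)^2$ at high frequency, this condition
essentially says that the friction falls off as $\omega^{-2(n-1)}$. With the
Hilbert transform
$\tilde u(\omega)\equiv\pi^{-1}\,{\rm P}\!\!\int d\omega'\,u(\omega')/(\omega-\omega')$,
we define
\begin{equation}
\hat h\equiv\sqrt C\,(-i\omega)^{-n}e^{(u+i\tilde u)/2},\qquad
\hat g\equiv\hat h/(-i\omega).
\end{equation}
These are the outer spectral factors of $S$ and $S/\omega^2$
\cite{Lindquist2015}. The kernels $g$ and $h=\dot g$ are therefore square
integrable and vanish at negative times. We finally require that $\hat h$ is
continuous and vanishes at infinity. This is the case if $S$ is rational, or if
it is positive and H\"older continuous for $\omega\neq0$ and tends to zero for
$\omega\to0,\infty$.

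All rational kernels without undamped modes meet these conditions. A nonrational
example is
\begin{equation}\label{PowerLaw}
\re\hat K(\omega)=\gamma_0\,|\omega\tau|^{\delta-1}(1+\omega^2\tau^2)^{-(\delta+1)/2}
\quad\text{with}\quad 0<\delta<1,
\end{equation}
for which $n=2$, $K(t)\sim t^{-\delta}$ and $\mathcal S_K=\infty$.

\subsection{Incoming and Outgoing Waves}

The linear equation \eqref{GLE} can be solved in the form
\begin{equation}\label{Wave}
x(t)=\int ds\,g(t-s)b_t(s),\qquad
b_t(s)\equiv w(s)+\int_0^tdt'\,h(t'-s)F(t'),
\end{equation}
where $w$ is a Gaussian noise with
\begin{equation}\label{Noise}
\ev{w(t)w(s)}=T(t)\delta(t-s).
\end{equation}
Indeed, for constant $T$, the first contribution to $x$ has the equilibrium
spectrum $TS/\omega^2$. The second one is the response to $F$ with the kernel
$\chi(t)\equiv\int ds\,g(t-s)h(-s)$, as required by the fluctuation-dissipation
theorem.

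Equation \eqref{Wave} describes the Hamiltonian dynamics of a wave field $b$ with
energy $\frac12\int ds\,b(s)^2$, seen in the frame that moves with the wave. The
part $w(t)$ of this field reaches the contact at the time $t$. A temperature
protocol can thus be encoded in the initial state of the field, as in
\eqref{Noise}. We take $T(t)$ to be periodic in $I$ and constant outside, with
$\Tc\le T(t)\le\Th$. For Ohmic friction, this is the usual Langevin equation
with time-dependent temperature. With memory, it is one natural choice among
several, see \cite{Brey1990} for another. No such choice is involved for constant
temperatures.

From here on, the symbol of a kernel also denotes convolution with it, a dagger
denotes the adjoint, and $\varsigma\equiv(-1)^n$. The orthogonal operator
$\theta\equiv1+\psi$ with
\begin{equation}
\hat\theta\equiv e^{i\tilde u}=\varsigma\,\hat h/\hat h^\ast
\end{equation}
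turns the final field into the outgoing wave
\begin{equation}\label{Out}
w'\equiv\theta b_{t_f}=w+y,\qquad y\equiv\psi w+\varsigma hF.
\end{equation}
Two rates will govern our bounds,
\begin{equation}\label{Gamma}
\Gamma\equiv\frac12\int_{-\infty}^\infty\!dt\,\psi(t)^2
=\int\frac{d\omega}{2\pi}\,\big[1-\cos\tilde u(\omega)\big]
\qquad\text{and}\qquad
\Gamma_-\equiv\frac12\int_{-\infty}^0\!dt\,\psi(t)^2.
\end{equation}
Since the Hilbert transform is an isometry, condition \eqref{Tail} gives
\begin{equation}
\Gamma_-\le\Gamma\le\frac1{4\pi}\int d\omega\,u(\omega)^2<\infty.
\end{equation}

\subsection{Fluxes and Entropy Production}

The incoming and outgoing energy fluxes differ by $(w^2-w'^2)/2=-yw-y^2/2$.
Formally, $\ev{yw}=T\int d\omega\,\re\hat\psi/2\pi=-\Gamma T$. We therefore define
the heat flux from the reservoir as
\begin{equation}\label{Heat}
\dot Q(t)\equiv\Gamma T(t)-\ev{y(t)^2}/2.
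\end{equation}
For Ohmic friction $\hat K=\gamma_0$, one finds $y=-\sqrt{2\gamma_0}\,\dot x$,
$\Gamma=\gamma_0/m$ and $\Gamma_-=0$, so that \eqref{Heat} becomes the standard
expression $\gamma_0(T/m-\langle\dot x^2\rangle)$. In general, as we show in
appendix \ref{AppFirst}, $\overline{\dot Q}$ is the mean rate at which the
reservoir loses energy. The power output is thus $P=\sum\overline{\dot Q}$, where
sums without index run over the reservoirs.

As in \cite{BSS2015}, we parameterize each temperature by a function
$0\le\gamma_q(t)\le1$ through $1/T=1/\Tc-\gamma_q(1/\Tc-1/\Th)$. The generalized
heat flux and the efficiency are
\begin{equation}
J_q\equiv\sum\overline{\gamma_q\dot Q}\qquad\text{and}\qquad\eta\equiv P/J_q.
\end{equation}
For two reservoirs at $\Th$ and $\Tc$, these are the conventional quantities.
With $\etaC\equiv1-\Tc/\Th$, the rate of entropy production reads
\begin{equation}\label{Sigma}
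\sigma\equiv-\sum\overline{\dot Q/T}=J_q(\etaC-\eta)/\Tc.
\end{equation}

\section{Cyclic Heat Engines with Memory}

\subsection{A Constraint on the Heat Flux}

Entropy production shows up as a deviation of the outgoing waves from thermal
noise. In appendix \ref{AppEntropy}, we prove that
\begin{equation}\label{Drift}
w'=\xi+\nu\qquad\text{with}\qquad
\frac12\sum\int dt\,\frac{\ev{\nu(t)^2}}{T(t)}\le\sigma t_f+o(t_f).
\end{equation}
Here, $\xi$ is a white noise with the same intensity as $w$. The drift $\nu(t)$
is determined by the final state of the engine and the outgoing waves at times
later than $t$.

The same drift also determines the heat flux. Let $\psi_-$ be the restriction of
the kernel $\psi$ to negative times, and let $a(t)$ be any bounded function that
vanishes outside $I$. In appendix \ref{AppIdentity}, we establish the exact
identity
\begin{equation}\label{Identity}
2\int dt\,a\,\dot Q=\int dt\,\ev{\nu\,\big[\psi_-(a\xi)-a\,y\big]}.
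\end{equation}
Neither term in the square bracket can be made arbitrarily large by the engine.
By \eqref{Heat}, $\ev{y^2}=2(\Gamma T-\dot Q)$, and by \eqref{Gamma},
\begin{equation}
\int dt\,T\ev{[\psi_-(a\xi)]^2}\le2\Th\Gamma_-\int dt\,a^2T.
\end{equation}
We now sum \eqref{Identity} over the reservoirs, apply the Cauchy-Schwarz
inequality to each term, and use \eqref{Drift}. For arbitrary periodic weights
$a$, one for each reservoir, the limit $t_f\to\infty$ yields our first main
result,
\begin{equation}\label{Master}
\Big|\sum\overline{a\dot Q}\Big|\le\sqrt\sigma\,\bigg[
\Big(\sum\overline{a^2T(\Gamma T-\dot Q)}\Big)^{1/2}
+\Big(\Th\sum\Gamma_-\overline{a^2T}\Big)^{1/2}\bigg].
\end{equation}

\subsection{Power and Efficiency}

We choose $a=\gamma_q$ and introduce
\begin{equation}
A\equiv\sum\Gamma\,\overline{\gamma_qT}\qquad\text{and}\qquad
A_-\equiv\sum\Gamma_-\overline{\gamma_qT}\le A.
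\end{equation}
Since $\gamma_q^2\le\gamma_q$, $T\le\Th$ and $\Gamma T-\dot Q\ge0$, the
constraint \eqref{Master} implies
\begin{equation}\label{FluxBound}
J_q^2\le\Th\,\sigma\,\Big(\sqrt{A-J_q}+\sqrt{A_-}\Big)^2.
\end{equation}
For a heat engine, $P$ and $J_q$ are positive. Inserting \eqref{Sigma} then
gives our second main result,
\begin{equation}\label{PowerBound}
P\le\frac{\Th}{\Tc}\Big(\sqrt A+\sqrt{A_-}\Big)^2\eta(\etaC-\eta)
\le\frac{4\Th}{\Tc}\,A\,\eta(\etaC-\eta).
\end{equation}
If $A_-=0$, solving \eqref{FluxBound} for $J_q$ leads to the stronger bound
\begin{equation}\label{PowerBoundPole}
P\le A\,\frac{\eta(\etaC-\eta)}{1-\eta}.
\end{equation}
The prefactors contain neither the Hamiltonian nor the state of the engine, and
reservoirs that stay at $\Tc$ do not contribute to them. Hence, no sequence of
engines operating with given reservoirs and contacts can approach Carnot
efficiency at finite power. This remains true if their size, their driving speed
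or their kinetic energy diverges. For a particular engine with finite
$\mathcal S_K$ and moderate kinetic energy, the bound of \cite{Funo2026} can
still be the smaller one.

\subsection{Linear Response Regime}

For a single reservoir close to equilibrium, we may set $T=\Tc$ and $\dot Q=0$
inside the square bracket of \eqref{Master}. To leading order in the affinities,
we obtain
\begin{equation}\label{Linear}
J_q^2\le N_{qq}\,\sigma\qquad\text{with}\qquad
N_{qq}\equiv\Tc^2\,\overline{\gamma_q^2}\,\Big(\sqrt\Gamma+\sqrt{\Gamma_-}\Big)^2.
\end{equation}
Equivalently, $N_{qq}r^2+2rJ_q+\sigma\ge0$ for all real $r$. When $J_q$ and
$\sigma$ are expressed through kinetic coefficients, this is the positivity of
the matrix $\mathbb A$ of \cite{BSS2015}. For Ohmic friction,
$N_{qq}=\Tc^2\,\overline{\gamma_q^2}\,\gamma_0/m$ is exactly the constant that
this reference assigns to the Kramers equation. Its constraint on the kinetic
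coefficients thus carries over to reservoirs with memory.

\section{An Exactly Solvable Class}

\subsection{Model and Bound}

Suppose that $\re\hat K$ is the inverse of a polynomial. With
$\lambda\equiv-i\omega$, we write $\re\hat K\propto|R(\lambda)|^{-2}$, where $R$
is monic, has degree $n-1$ and has all its roots in the open left half-plane.
Then $\hat K=R_1/R$, where $R_1$ is a polynomial of lower degree than $R$, or a
constant if $n=1$. It follows that $\hat g\propto1/\Pi(\lambda)$ with
\begin{equation}\label{Pi}
\Pi\equiv(\lambda^2+\kappa_0/m)R+\lambda R_1/m
=\lambda^M+\Gamma\lambda^{M-1}+\dots,\qquad M\equiv n+1.
\end{equation}
The operator $\theta$ has the symbol $(-1)^M\Pi(-\lambda)/\Pi(\lambda)$ and is
causal, so that $\Gamma_-=0$. The rate \eqref{Gamma} equals $-\psi(0^+)/2$, which
is the coefficient denoted by $\Gamma$ in \eqref{Pi}. For $n\ge2$, it is the sum
of the decay rates of $K$. In particular, $\Gamma=1/\tau$ both for the Drude
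kernel $K(t)=(\gamma_0/\tau)e^{-t/\tau}$ and for the damped-oscillator bath with
$R=\lambda^2+\lambda/\tau+\omega_0^2$. In the latter case, $\mathcal S_K=\infty$.

We now consider two such reservoirs at the constant temperatures $\Th$ and $\Tc$,
with mean heat fluxes $J_\alpha$, $\alpha={\rm h,c}$. Taking
$a_\alpha=J_\alpha/[T_\alpha(\Gamma_\alpha T_\alpha-J_\alpha)]$ in \eqref{Master}
gives $\sigma\ge\sum_\alpha a_\alpha J_\alpha$. The denominators are positive,
since $J_\alpha=\Gamma_\alpha T_\alpha$ would contradict \eqref{Master}. With
$\sigma=-\sum_\alpha J_\alpha/T_\alpha$, we find
\begin{equation}
\sum_\alpha\frac{J_\alpha}{T_\alpha-J_\alpha/\Gamma_\alpha}\le0.
\end{equation}
Substituting $J_{\rm c}=-(1-\eta)J_{\rm h}$ and $P=\eta J_{\rm h}$ yields
\begin{equation}\label{Front}
P\le P_{\max}(\eta)\equiv
\frac{\Gamma_{\rm h}\Gamma_{\rm c}}{\Gamma_{\rm h}+\Gamma_{\rm c}}\,
\Th\,\frac{\eta(\etaC-\eta)}{1-\eta}.
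\end{equation}
This curve is familiar from endoreversible engines \cite{Curzon1975,Chen1989}
and, with $\Gamma=\gamma_0/m$, has the form found for weakly damped Brownian
engines \cite{Dechant2017}. For the present class, \eqref{Front} could also be
obtained by applying Markovian arguments \cite{SST2016,Dechant2018} to the chain
\eqref{Chain} below. It is not obvious, however, that it can be attained, since
the engine touches only the end of this chain that is farthest from the noise.

\subsection{Optimization}

Our third main result is that \eqref{Front} is optimal. For every
$0<\eta<\etaC$, there are engines whose efficiency and power are arbitrarily
close to $\eta$ and $P_{\max}(\eta)$. A single internal oscillator with the
Hamiltonian
\begin{equation}\label{Engine}
H=\tfrac12\mu(t)p^2+\tfrac12\kappa(t)q^2
-q\,\big[f_{\rm h}(t)x_{\rm h}+f_{\rm c}(t)x_{\rm c}\big],\qquad\mu\ge0,
\end{equation}
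is sufficient.

The protocol, which we construct in appendix \ref{AppEngine}, has three
ingredients. Short shaped pulses $f_\alpha$ couple the oscillator to the hidden
variables of a reservoir. A rapid train of such pulses stiffens these variables,
until a single fast mode of frequency $\omega_\alpha$ carries almost the entire
relaxation rate $\Gamma_\alpha$. Finally, the oscillator swaps the states of the
hot and the cold mode once per period, as in a two-stroke engine
\cite{Allahverdyan2010}. The efficiency is $1-\omega_{\rm c}/\omega_{\rm h}$, and
the power tends to \eqref{Front} for short periods.

\subsection{Comparison with the Markovian Bound}

For two Drude reservoirs, maximizing \eqref{Front} over $\eta$ gives
\begin{equation}\label{Drude}
\sup P=\frac{\big(\sqrt{\Th}-\sqrt{\Tc}\big)^2}{\tau_{\rm h}+\tau_{\rm c}}.
\end{equation}
Mass and friction strength have dropped out. For equal contacts, \eqref{Drude}
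exceeds the optimum for Ohmic friction by the factor $m/(\gamma_0\tau)$, which
diverges as the memory time goes to zero. The Markovian limit therefore does not
commute with the optimization. This agrees with \cite{Funo2026}, which implies
that the kinetic energy of such engines must diverge in the same limit.

The solution also shows that some information on the high-frequency tail is
indispensable. The spectra $\re\hat K=\gamma_0(1+\omega^2\tau^2/k)^{-k}$ with
integer $k$ have the same height and comparable widths, and they converge to a
Gaussian. Yet $\Gamma=k^{3/2}/\tau$, so that the attainable power at any fixed
efficiency grows without limit as $k\to\infty$.

\section{Concluding Perspectives}

We have shown that power vanishes linearly at Carnot efficiency for a broad class
of Hamiltonian reservoirs, with a constant that no engine can influence. The rate
$\Gamma$ replaces the damping rate of the Markovian theory. Its role resembles
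that of the Bode-Fano integral, which limits how well a passive network can be
matched to a given load \cite{Fano1950}. Here, however, the network may be
nonlinear and driven.

Several questions remain open. For $\Gamma_->0$, we do not know the optimal
constant. Condition \eqref{Tail} excludes exponential cutoffs and tails that are
not even powers, and we have not treated overdamped contacts. The engines that
approach \eqref{Front} need unbounded control fields, and it would be useful to
know how much of the gain \eqref{Drude} survives a limit on their strength.
Finally, our argument is classical, since it conditions on the outgoing wave as a
stochastic process. A quantum version would need a substitute for this step.

\appendix

\section{First Law}\label{AppFirst}

We write $(f_1,f_2)\equiv\int dt\,f_1f_2$, with norm $\|\cdot\|$, and use
$\simeq$ for equality up to $o(t_f)$. The functions $a$, $T$ and
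$\beta\equiv1/T$, as well as the indicator functions $1_I$ and $1_O$ of $I$ and
its complement, act by multiplication. The force $F$ vanishes outside $I$ and has
bounded mean square, so that $\ev{\|F\|^2}=O(t_f)$. We need three facts.

(i) The force $F(t)$ depends only on the initial state of the engine and on the
incoming waves before $t$, whereas $(h^\dagger aw)(t)$ involves only $w(s)$ with
$s>t$. Hence, $\ev{(F,h^\dagger aw)}=0$ for any bounded function $a$.

(ii) For a square integrable kernel $k$, the squared Hilbert-Schmidt norm of
$1_Ik1_O$ is $\int dt\,k(t)^2\min(|t|,t_f)\simeq0$. By the Cauchy-Schwarz
inequality, it follows that $\ev{(F,h^\dagger1_O\mathsf Mw)}\simeq0$ for any
operator $\mathsf M$ whose norm is bounded independently of $t_f$.

(iii) We have $\ev{\|1_OhF\|^2}\simeq0$. Indeed, since $\hat h$ is continuous and
vanishes at infinity, it is within $\epsilon$ of the transform of some integrable
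kernel $k$ with compact support. Then $\|1_O(h-k)F\|\le\epsilon\|F\|$, while
$1_OkF$ involves $F$ only near the ends of $I$ and has bounded mean square norm.

By \eqref{Wave}, the energy delivered to a reservoir is
$\Delta E=(F,\dot x)=(F,hw)+\|h^\dagger F\|^2/2$. Using
$h=\varsigma h^\dagger\theta$ and (i), and then (ii) and (iii), we obtain
\begin{equation}
\ev{\Delta E}=\varsigma\ev{(F,h^\dagger\psi w)}+\tfrac12\ev{\|hF\|^2}
\simeq\frac12\int_Idt\,\ev{y^2-(\psi w)^2}\simeq-\int_Idt\,\dot Q.
\end{equation}
In the last step, we applied (ii) to $\psi$, which gives
$\int_Idt\int ds\,\psi(t-s)^2T(s)\simeq2\Gamma\int_Ids\,T(s)$. The work extracted
during the run is $-\Delta H-\sum\Delta E$. Since $\ev H$ stays bounded, we
conclude that $P=\sum\overline{\dot Q}$.

\section{Entropy Production}\label{AppEntropy}

We compare the actual law of $\z(t_f)$ and the waves $w'$ with a reference law.
Under the latter, $\z(t_f)$ is a standard normal vector, and the $w'$ are white
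noises with intensities $T(t)$, all mutually independent. Let $D$ be the relative
entropy of the actual law with respect to the reference law. We first show that
$D\le\sigma t_f+o(t_f)$.

To this end, we place each field on a ring and keep finitely many Fourier modes,
which turns the reservoir into a finite set of oscillators. We replace $\hat g$
and $\tilde u$ by their averages over the corresponding frequency bins and retain
the relations $h=\dot g$ and $\hat\theta=e^{i\tilde u}$. Let $\B$ be the
projection of the operator $\beta$ onto these modes. Both for the initial field
and for the reference law, we use the density proportional to $e^{-(w,\B w)/2}$.

The flow of $\z$ is Hamiltonian. The flow of $b$ has the divergence
$\partial_xF\,(g,\dot g)=0$, and $\theta$ is orthogonal. The map from $\z(0)$ and
the $w$ to $\z(t_f)$ and the $w'$ thus preserves volume and entropy. Therefore,
\begin{equation}\label{Liouville}
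D=\frac12\sum\ev{(w',\B w')-(w,\B w)}+O(1),
\end{equation}
where the last term involves only the initial entropy and the final second moment
of $\z$. We insert $w'=\theta w+\theta h^\dagger F$. Since $w$ has the covariance
$\B^{-1}$ and $\psi+\psi^\dagger=-\psi^\dagger\psi$, the part that does not
contain $F$ is
\begin{equation}\label{Trace}
\tfrac12\tr\big(\theta^\dagger\B\theta\B^{-1}-1\big)
=\tfrac12\tr\big(\psi^\dagger\B\psi\B^{-1}-\psi^\dagger\psi\big).
\end{equation}

We now remove the cutoffs at fixed $t_f$. The kernels $g$, $h$ and $\psi$ converge
in square mean, and the operators $\B$ and $\B^{-1/2}$ converge strongly. If all
initial fields are generated from one standard white noise by applying
$\B^{-1/2}$, Gronwall's lemma shows that $\z$, $\x$ and $F$ converge in mean
square. In \eqref{Trace}, the constant part of $\B$ cancels exactly. The remainder
contains $\psi$ only through $1_I\psi$ and $\psi1_I$, which converge in the
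Hilbert-Schmidt norm. The same is true for the operator $1_Ih$ in the terms that
contain $F$. Since the relative entropy is jointly lower semicontinuous under
convergence in law, we arrive at
\begin{equation}
D\le\sum\bigg\{\frac12\iint dt\,ds\,\psi(t-s)^2\Big[\frac{T(s)}{T(t)}-1\Big]
+\varsigma\ev{(F,h^\dagger\beta\theta w)}
+\frac12\ev{(hF,\beta hF)}\bigg\}+O(1).
\end{equation}
By (i), $\theta$ can be replaced by $\psi$ in the second term. By (ii) and (iii),
the first term can be restricted to $t\in I$, and $\beta$ can be replaced by
$1_I\beta$ in the other two. The curly bracket then becomes
$\int_Idt\,(\beta\ev{y^2}/2-\Gamma)=-\int_Idt\,\dot Q/T$, which proves the claim.

Let $\mathcal G_t$ be the information contained in $\z(t_f)$ and in all outgoing
waves at times $s>t$. We use the following form of Girsanov's theorem
\cite{Follmer1985,Leonard2012}. If a law has finite relative entropy $D$ with
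respect to the reference law, then $w'=\xi+\nu$, where $\nu(t)$ is determined by
$\mathcal G_t$, the $\xi$ are white noises with intensities $T(t)$ whose values
before $t$ are independent of $\mathcal G_t$, and
$\frac12\sum\int dt\,\ev{\nu^2}/T\le D$. The theorem is usually stated for forward
time on a finite interval, to which our case reduces by a deterministic change of
time. This proves \eqref{Drift}.

\section{Derivation of the Identity \eqref{Identity}}\label{AppIdentity}

We first need the time-reversed counterpart of (i). Since
$g\theta^\dagger=-\varsigma g^\dagger$, equation \eqref{Wave} can be rewritten as
\begin{equation}
x(t)=-\varsigma(g^\dagger w')(t)-\int_t^{t_f}dt'\,\chi(t-t')F(t').
\end{equation}
The first term involves only $w'(s)$ with $s>t$. Integrating the equations of
motion backwards from $\z(t_f)$ therefore determines $F(t)$ from $\mathcal G_t$.
Causal filters acting on $a\xi$ produce functions whose value at $t$ has zero mean
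and is independent of $\mathcal G_t$. Consequently,
\begin{equation}\label{Backward}
\ev{(F,ha\xi)}=0\qquad\text{and}\qquad
\ev{(\nu,\psi a\xi)}=\ev{(\nu,\psi_-a\xi)}.
\end{equation}

From \eqref{Out} and \eqref{Drift}, we obtain three expressions for $y$,
\begin{equation}\label{ThreeY}
y=\xi+\nu-w=\psi w+\varsigma hF=h^\dagger F-\psi^\dagger(\xi+\nu).
\end{equation}
The last one follows from $w=\theta^\dagger w'-h^\dagger F$. Let $\rho$ be a
smooth, narrow and nonnegative kernel with unit integral. The first expression
gives
\begin{equation}\label{Split}
\ev{(y,a\rho y)}=\ev{(y,a\rho\nu)}+\ev{(y,a\rho\xi)}-\ev{(y,a\rho w)}.
\end{equation}
Both $w$ and $\xi$ have the covariance $T$. The other two expressions thus lead to
\begin{align}
\ev{(y,a\rho w)}&=\tr(\psi^\dagger a\rho T)
+\varsigma\ev{(F,h^\dagger a\rho w)},\\
\ev{(y,a\rho\xi)}&=-\tr(\psi a\rho T)+\ev{(F,ha\rho\xi)}
-\ev{(\nu,\psi a\rho\xi)}.
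\end{align}
In \eqref{Split}, the two traces combine to $\tr(\psi^\dagger\psi\,a\rho T)$. The
kernel of $\psi^\dagger\psi$ is continuous and takes the value $2\Gamma$ at zero.
Hence, this trace tends to $2\Gamma\int dt\,aT$ as $\rho$ approaches a delta
function. In the remaining terms, $\rho$ can be dropped in this limit, because
$ha$, $h^\dagger a$ and $\psi a$ are Hilbert-Schmidt operators and $y$ and $\nu$
are locally square integrable. The terms containing $F$ then vanish by (i) and
\eqref{Backward}. We are left with
\begin{equation}
\int dt\,a\ev{y^2}=2\Gamma\int dt\,aT+\ev{(\nu,ay)}-\ev{(\nu,\psi_-a\xi)},
\end{equation}
which is \eqref{Identity} by the definition \eqref{Heat}.

\section{Optimal Engine}\label{AppEngine}

\emph{Chain representation.} Let $\hat g\propto1/\Pi$. Following Mori
\cite{Mori1965}, we orthonormalize $g,\dot g,\dots,g^{(M-1)}$ in this order to
obtain functions $\varphi_1,\dots,\varphi_M$, and we set
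$Z_k(t)\equiv\int ds\,\varphi_k(t-s)b_t(s)$. Then $x\propto Z_1$. For $t>0$, we
have $\dot\varphi_k=\sum_l\mathsf A_{kl}\varphi_l$, where $\mathsf A_{kl}=0$ for
$l>k+1$, $\mathsf A_{k,k+1}>0$ and $\tr\mathsf A=-\Gamma$. Only $\varphi_M$ is
nonzero at $t=0^+$. An integration by parts thus gives
$\mathsf A+\mathsf A^t=-\varphi_M(0^+)^2\e\e^t$, where $\e$ is the $M$th unit
vector. In the absence of a force, it follows that
\begin{equation}\label{Chain}
\dot\Z=(\J-\Gamma\e\e^t)\Z+\sqrt{2\Gamma}\,\e\,w,
\end{equation}
where $\J$ is antisymmetric and tridiagonal with couplings $\J_{k,k+1}>0$.

\emph{Turns and gates.} With $\mu=\kappa$ and $f_\alpha=0$, the Hamiltonian
\eqref{Engine} performs the turn $(q,p)\to(p,-q)$ in an arbitrarily short time.
Next, we set $\mu=0$ and apply a pulse $f(t)$ to one contact, starting at $t_1$,
together with
\begin{equation}
\kappa(t)=f(t)\int_{t_1}^tdt'\,\chi(t-t')f(t').
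\end{equation}
Then $q$ is frozen, and the stiffness cancels the response of the contact to the
pulse itself. By \eqref{Wave}, the exact effect is
\begin{equation}
p\to p+(\phi,b),\qquad b\to b-q\dot\phi,\qquad
\phi(s)\equiv\int dt\,f(t)g(t-s).
\end{equation}
We take for $f$ a linear combination of the derivatives of orders $0,\dots,M-2$ of
a smooth bump with shrinking width. For any vector $\bl$ with $\ell_M=0$, we can
thus make $\phi(s)$ converge to $\sum_k\ell_k\varphi_k(t_1-s)$ in square mean.
The derivative converges as well, because $g^{(M-1)}$ is square integrable. The
limit is the instantaneous gate
\begin{equation}\label{Gate}
p\to p+\bl\cdot\Z,\qquad\Z\to\Z-q\J\bl,
\end{equation}
in which the energy of the reservoir changes by the same amount as $|\Z|^2/2$. In
a periodic state generated by gates, the balance of $|\Z|^2/2$ shows that the mean
heat flux is
\begin{equation}\label{ChainHeat}
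J=\Gamma\big(T-\overline{\ev{Z_M^2}}\big).
\end{equation}
The next steps use standard methods for composing such gates
\cite{Lloyd1999,Fiurasek2003}.

\emph{Stiffening.} A gate leaves $\bl\cdot\Z$ unchanged. Four gates with the
vectors $\bl,c\bl,\bl,c\bl$, each followed by a turn, therefore restore $(q,p)$
and produce the kick
\begin{equation}
\Z\to\Z-2c\,(\bl\cdot\Z)\,\J\bl.
\end{equation}
At intervals $\Delta t$, we apply one such kick for every $k<M$, with $\bl$ the
$k$th unit vector and $-2c=(\Lambda_k^2-1)\Delta t$. For $\Delta t\to0$, the
Lie-Trotter formula replaces $\J$ in \eqref{Chain} by $\J\Lambda^2$, where
$\Lambda\equiv{\rm diag}(\Lambda_1,\dots,\Lambda_{M-1},1)$. In the variables
$\Lambda\Z$, equations \eqref{Chain}, \eqref{Gate} and \eqref{ChainHeat} keep
their form, with $\Lambda\J\Lambda$ in place of $\J$. Hence, the engine can give
the couplings any positive values while $\Gamma$ stays fixed. From now on, $\Z$
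and $\J$ denote the new quantities. By \eqref{ChainHeat}, $J$ is the mean rate at
which the remaining gates reduce $|\Z|^2/2$.

We choose the couplings proportional to $(\epsilon,\dots,\epsilon,1)$. Being
tridiagonal with nonzero couplings, $\J$ has simple eigenvalues, and all its
eigenvectors have a nonzero last component. Its highest frequency $\omega$ belongs
to two orthonormal vectors with $\J\mathbf v_1=-\omega\mathbf v_2$ and
$\J\mathbf v_2=\omega\mathbf v_1$, which we rotate such that
$\e\cdot\mathbf v_1=0$. Scaling the couplings, we set $\omega_{\rm h}=\Omega$ and
$\omega_{\rm c}=(1-\eta)\Omega$.

For $\Omega\to\infty$, first-order perturbation theory in $\Gamma$ becomes exact.
The normal modes of $\J$ then relax independently, each at a positive rate, and
they relax to the Gibbs state, which is stationary under \eqref{Chain}. The
variables $X_i\equiv\mathbf v_i\cdot\Z/\sqrt\omega$ have the equilibrium variance
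$T/\omega$. It is approached at the rate
$\Gamma'\equiv\Gamma(\e\cdot\mathbf v_2)^2$, which tends to $\Gamma$ for
$\epsilon\to0$.

\emph{Swaps.} The gate with $\bl=\mathbf v_1/\sqrt\omega$ acts as $p\to p+X_1$ and
$X_2\to X_2+q$. Waiting for the time $\pi/(2\omega)$ maps $(X_1,X_2)$ to
$(X_2,-X_1)$, up to corrections that vanish for $\Omega\to\infty$. We apply this
gate three times, and between successive gates we wait and turn the oscillator.
The variables $(q,p;X_1,X_2)$ evolve as
\begin{equation}
\begin{aligned}
(q,p;X_1,X_2)&\to(p+X_1,-q;X_2+q,-X_1)\\
&\to(X_2,-p-X_1;p,-X_2-q)\to(X_2,-X_1;p,-q).
\end{aligned}
\end{equation}
The oscillator and the mode have thus exchanged their states in a time of order
$1/\Omega$.

\emph{The cycle.} Once per period, the oscillator is swapped with the hot mode and
immediately afterwards with the cold one. Let $V_\alpha$ be the variance of the
$X_i$ just before the swap, and let $r_\alpha\equiv e^{-\Gamma'_\alpha\T}$. In the
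periodic state,
\begin{equation}
V_{\rm h}=(1-r_{\rm h})\frac{\Th}{\omega_{\rm h}}+r_{\rm h}V_{\rm c},\qquad
V_{\rm c}=(1-r_{\rm c})\frac{\Tc}{\omega_{\rm c}}+r_{\rm c}V_{\rm h}.
\end{equation}
A mode with variance $V$ has the mean energy $\omega V$. Hence,
\begin{equation}
J_{\rm h}=\frac{\omega_{\rm h}(V_{\rm h}-V_{\rm c})}{\T}
=\frac{(1-r_{\rm h})(1-r_{\rm c})}{\T(1-r_{\rm h}r_{\rm c})}
\Big(\Th-\frac{\Tc}{1-\eta}\Big),\qquad J_{\rm c}=-(1-\eta)J_{\rm h}.
\end{equation}
The efficiency is $\eta$, and for $\T,\epsilon\to0$, the power $\eta J_{\rm h}$
tends to $P_{\max}(\eta)$.

It remains to pass to finite protocols. For all values of the parameters,
$(\Z_{\rm h},\Z_{\rm c},q,p)$ obeys a finite-dimensional linear stochastic
equation with periodic coefficients. One period is described by a matrix, a noise
covariance and quadratic forms for the heat, and these converge in each of the
above limits. For $\Omega\to\infty$, we rescale $(q,p)$ by $\sqrt\Omega$ and pass
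to a sequence along which the phases of the modes converge. These phases do not
affect the variances. The limiting matrix has a spectral radius smaller than one,
since every amplitude is damped within two periods. Stability and the periodic
state depend continuously on these data. We may therefore first choose $\T$ and
$\epsilon$ small, then $\Omega$ large, then $\Delta t$ small, and finally the
pulses and turns short. The result is a stable engine of the form \eqref{Engine}
whose efficiency and power are as close as desired to $\eta$ and $P_{\max}(\eta)$.

\end{document}
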